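\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\textnormal{ess}}
\newcommand{\Cb}{C^1_{\textnormal{b}}(\R^d)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{\Large A short proof of the $L_1$-estimate for eigenfunctions\\
of semigroups dominated by the free heat semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For selfadjoint positivity preserving semigroups dominated by the free heat
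semigroup, Vogt bounded the $L_1$-norm of an eigenfunction below the essential
spectrum by its $L_2$-norm and the eigenvalue counting function. We give a short
proof, which consists in convolving the square of the eigenfunction with a
Gaussian and integrating by parts once. It needs no decomposition of space and
no decay estimates. It also removes the logarithmic factor from the bound and
gives a smaller constant. Independently of this, we give a short real-variable
proof of Vogt's heat kernel estimate.

\medskip\noindent
MSC 2020: 35P99, 35K08, 35J10, 47A10

\smallskip\noindent
Keywords: eigenfunctions, $L_1$-estimates, dominated semigroups,
Kato's inequality, heat kernel, heat content
\end{abstract}

\section{Introduction and main results}

Van den Berg, Hempel and Voigt \cite{bhv} showed that the $L_1$-norm of a
normalized Dirichlet eigenfunction can be bounded by spectral data alone, without
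reference to the volume of the domain. Vogt \cite{vogt} sharpened their bound and
extended it to the class of operators described next. Our purpose is to prove
Vogt's theorem, in a stronger form, by a much shorter argument.

Fix $d\in\N$ and a measurable set $\Omega\subseteq\R^d$. Functions on $\Omega$
are extended by zero to $\R^d$. Throughout, $H$ is a non-negative selfadjoint
operator in $L_2(\Omega)$ whose semigroup $T(s):=e^{-sH}$ satisfies
\begin{equation}\label{dom}
  0\le T(s)f\le e^{s\Delta}f \qquad \bigl(s\ge0,\ 0\le f\in L_2(\Omega)\bigr).
\end{equation}
This covers $H=-\Delta+V$ on an open set, with Dirichlet boundary conditions and
locally integrable $V\ge0$. We write $N_t(H)$ for the rank of the spectral
projection $\ind_{[0,t]}(H)$, which is finite if $t<\inf\sigma_\ess(H)$.

\begin{theorem}\label{main}
If $H\varphi=\lambda\varphi$ and $\lambda<t<\inf\sigma_\ess(H)$, then
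\[
  \|\varphi\|_1^2\le 8\Bigl(\frac{8\pi d}{t-\lambda}\Bigr)^{d/2}
  N_t(H)\,\|\varphi\|_2^2 .
\]
For real-valued $\varphi$ the leading factor $8$ can be replaced by $4$.
\end{theorem}

\begin{remarks}
(a) Under the same hypotheses, \cite[Thm.~1.1]{vogt} states that
\[
  \|\varphi\|_1^2\le 35^{d+1}d^{d/2}(t-\lambda)^{-d/2}
  \bigl(\ln\tfrac{3t}{t-\lambda}\bigr)^d N_t(H)\,\|\varphi\|_2^2 .
\]
This follows from Theorem~\ref{main}, because $8<35$, $\sqrt{8\pi}<35$ and
$\ln\frac{3t}{t-\lambda}\ge\ln3>1$.

(b) For all $0<\lambda<t\le3\lambda$, Theorem~\ref{main} is optimal up to the
factor $8\cdot4^d$. Indeed, put $a:=\frac{t-\lambda}{2d}$ and consider
$H=-\Delta+a^2|x|^2+(\lambda-ad)$ on $\R^d$; note that $\lambda-ad\ge0$. The
ground state $\varphi(x)=e^{-a|x|^2/2}$ has eigenvalue $\lambda$ and satisfies
$\|\varphi\|_1^2=\bigl(\frac{8\pi d}{t-\lambda}\bigr)^{d/2}\|\varphi\|_2^2$,
while $N_t(H)=\binom{2d}{d}\le4^d$.

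(c) The proofs in \cite{bhv} and \cite{vogt}, the only ones we know of, share one
plan. A packing argument bounds the volume of the region where the local ground
state energy is below $t$, a partition of unity gives a spectral lower bound on
the complement, and cut-off functions and off-diagonal resolvent estimates give
exponential decay there. In \cite{vogt} this requires a structure theory for the
form of $H$, and heat kernel bounds obtained from the Phragm\'en--Lindel\"of
principle.

We use none of these steps. The spectral theorem shows that a Gaussian average
$m$ of $\varphi^2$ satisfies
$\Delta\sqrt m\ge\frac12(t-\lambda)\sqrt m$, up to an error that comes from a
projection of rank at most $N_t(H)$. Integration over $\R^d$ removes the
Laplacian and leaves a bound for $\int\sqrt m\ge\|\varphi\|_1$.

(d) The individual tools are classical. Lemma~\ref{ims} is a version of the IMS
localization formula \cite[Sec.~3.1]{cfks}, which also enters \cite{bhv,vogt}. We
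derive it by the approximation that is standard for Dirichlet forms
\cite[Ch.~1]{fot}. Localization by all translates of one function occurs in
\cite{lieb} and in \cite[Lemma~4.2]{vogt}. The integration by parts in
Section~\ref{sec_proof}, with its regularized square root, is an integrated form
of Kato's inequality \cite{kato} for an $L_2$-valued function.
\end{remarks}

The other main result of \cite{vogt} is a heat kernel bound. It is no longer
needed for the $L_1$-estimate, but it too has a short proof, which we include.

\begin{theorem}[{\cite[Thm.~1.5]{vogt}}]\label{hke}
Each $T(t)$, $t>0$, is an integral operator. If $E_0:=\inf\sigma(H)>0$ and
$t\ge\frac{d}{2E_0}$, then its kernel $p_t$ can be chosen such that
\[
  0\le p_t(x,y)\le\Bigl(\frac{eE_0}{2\pi d}\Bigr)^{d/2}
  \exp\Bigl(-E_0t-\frac{|x-y|^2}{4t}\Bigr)\qquad(x,y\in\R^d).
\]
\end{theorem}

As an application we compare the heat content $Q_H(t):=\iint p_t(x,y)\,dx\,dy$
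with the heat trace $Z_H(t):=\operatorname{tr}e^{-tH}$. In
\cite[Thm.~1.7]{vogt}, $Q_H(t)$ is bounded in terms of
$Z_H\bigl(\frac{t}{2+\eps}\bigr)^2$ for $\eps>0$. Without the logarithm, the
argument given there reaches $\eps=0$.

\begin{corollary}
If $H$ has compact resolvent, then
\[
  Q_H(t)\le8(8\pi et)^{d/2}Z_H(t/2)^2\qquad(t>0).
\]
\end{corollary}
\begin{proof}
Take an orthonormal basis of eigenfunctions $\varphi_k$ with eigenvalues
$\lambda_k$. Expanding $\ip{T(t)\ind_B}{\ind_B}$ for sets $B\uparrow\Omega$ of
finite measure gives $Q_H(t)\le\sum_ke^{-t\lambda_k}\|\varphi_k\|_1^2$. Since
$N_\mu(H)\le e^{t\mu/2}Z_H(t/2)$, Theorem~\ref{main} at the level
$\mu=\lambda_k+d/t$ yields
$\|\varphi_k\|_1^2\le8(8\pi et)^{d/2}e^{t\lambda_k/2}Z_H(t/2)$. Now sum over $k$.
\end{proof}

Section~\ref{sec_sgs} contains two lemmas on dominated semigroups, from which
Theorem~\ref{main} is deduced in Section~\ref{sec_proof}. Section~\ref{sec_hke}
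contains the proof of Theorem~\ref{hke} and is not used elsewhere.

\section{Eigenfunctions of dominated semigroups}\label{sec_sgs}

Since $T$ maps real functions to real functions, we work in real spaces from now
on. Let $k_s(z):=(4\pi s)^{-d/2}e^{-|z|^2/(4s)}$. By the Dunford--Pettis theorem,
every bounded operator from $L_1(\Omega)$ to $L_\infty(\Omega)$ has an integral
kernel, whose $L_\infty$-norm equals the operator norm. Hence \eqref{dom} and
selfadjointness show that $T(s)$ has a kernel $p_s$, extended by zero, with
\begin{equation}\label{kernel}
  0\le p_s(x,y)=p_s(y,x)\le k_s(x-y)\qquad(s>0,\ \text{a.e. }x,y\in\R^d).
\end{equation}
Let $\tau(u):=\|H^{1/2}u\|_2^2$ for $u\in D(\tau):=D(H^{1/2})$, and
$\tau(u):=\infty$ for all other $u\in L_2(\Omega)$. By the spectral theorem and
monotone convergence,
\begin{equation}\label{approx}
  \tau(u)=\lim_{s\to0+}\tfrac1s\ip{u-T(s)u}{u}\qquad\bigl(u\in L_2(\Omega)\bigr).
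\end{equation}

In the two lemmas below, $\varphi$ is a real eigenfunction of $H$ with eigenvalue
$\lambda$, and $\Cb$ is the space of bounded $C^1$-functions with bounded
gradient.

\begin{lemma}\label{ims}
For all $\xi\in\Cb$ one has $\xi\varphi\in D(\tau)$ and
\[
  0\le\tau(\xi\varphi)-\lambda\|\xi\varphi\|_2^2\le\|\varphi\nabla\xi\|_2^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{approx}, the middle expression is the limit as $s\to0$ of
\begin{align*}
  I_s&:=\frac1s\Bigl(e^{-s\lambda}\|\xi\varphi\|_2^2
        -\ip{T(s)(\xi\varphi)}{\xi\varphi}\Bigr)\\
     &\phantom{:}=\frac1{2s}\iint p_s(x,y)\bigl(\xi(y)-\xi(x)\bigr)^2
        \varphi(x)\varphi(y)\,dy\,dx .
\end{align*}
The second equality follows from
$e^{-s\lambda}\|\xi\varphi\|_2^2=\ip{T(s)\varphi}{\xi^2\varphi}$ and the symmetry
of $p_s$. Let $J_s$ be the last expression with $\varphi(y)$ replaced by
$\varphi(x)$. Using \eqref{kernel} and substituting $y=x+\sqrt s\,z$, we get
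\begin{gather*}
  |I_s-J_s|\le\frac12\|\nabla\xi\|_\infty^2\|\varphi\|_2
     \int k_1(z)|z|^2\,\|\varphi(\cdot+\sqrt s\,z)-\varphi\|_2\,dz,\\
  0\le J_s\le\frac12\iint k_1(z)
     \Bigl(\frac{\xi(x+\sqrt s\,z)-\xi(x)}{\sqrt s}\Bigr)^2\varphi(x)^2\,dz\,dx .
\end{gather*}
By dominated convergence the first bound tends to $0$. The second tends to
$\|\varphi\nabla\xi\|_2^2$, since $\int k_1(z)(z\cdot v)^2\,dz=2|v|^2$ for
$v\in\R^d$. This proves both inequalities, and in particular
$\tau(\xi\varphi)<\infty$.
\end{proof}

The lower bound says that $\varphi$ behaves like a ground state among its
multiples $\xi\varphi$, even if it changes sign. We therefore apply the spectral
theorem on the space of these multiples.

\begin{lemma}\label{poincare}
Let $\lambda<t<\inf\sigma_\ess(H)$. Then there are orthonormal
$u_1,\dots,u_n\in L_2(\Omega)$, with $n\le N_t(H)$, such that
\[
  \|\xi\varphi\|_2^2\le\frac{1}{t-\lambda}\|\varphi\nabla\xi\|_2^2
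  +\sum_{k=1}^n\ip{\xi\varphi}{u_k}^2\qquad\bigl(\xi\in\Cb\bigr).
\]
\end{lemma}
\begin{proof}
Let $X:=\{\xi\varphi;\ \xi\in\Cb\}\subseteq D(\tau)$. As $\tau$ is closed,
$\tau|_X$ is closable, and its closure is again a restriction of $\tau$. Let $A$
be the associated selfadjoint operator in the $L_2$-closure of $X$. By
Lemma~\ref{ims} we have $A\ge\lambda$. With $P:=\ind_{[\lambda,t]}(A)$ it follows
that $(t-\lambda)(1-P)\le A-\lambda$. Using Lemma~\ref{ims} again, we obtain
\[
  (t-\lambda)\bigl(\|\xi\varphi\|_2^2-\|P(\xi\varphi)\|_2^2\bigr)
  \le\tau(\xi\varphi)-\lambda\|\xi\varphi\|_2^2\le\|\varphi\nabla\xi\|_2^2 .
\]
Every $u\ne0$ in the range of $P$ satisfies $\tau(u)\le t\|u\|_2^2$, which forces
$\ind_{[0,t]}(H)u\ne0$. Thus the range of $P$ has dimension $n\le N_t(H)$, and we
take $u_1,\dots,u_n$ to be an orthonormal basis of it.
\end{proof}

\section{The heat kernel estimate}\label{sec_hke}

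As in \cite{vogt}, we use the exponential weights of Davies \cite{davies}.
Step~(i) below replaces the complex analysis of \cite[Prop.~3.1]{vogt} by a
symmetrization. Step~(ii) is taken from the proof of \cite[Thm.~3.4]{vogt}.

\begin{proof}[Proof of Theorem~\ref{hke}]
(i) The kernel was obtained in \eqref{kernel}. Fix $\eta\in\R^d$, put $S(0):=I$,
and for $s>0$ let $S(s)$ be the operator with kernel
\begin{equation}\label{shift}
  e^{\eta\cdot(x-y)}p_s(x,y)\le e^{s|\eta|^2}k_s(x-y-2s\eta).
\end{equation}
These operators are bounded on $L_2(\Omega)$ and inherit the semigroup law from
$T$. They form a $C_0$-semigroup, since
$\|S(s)-T(s)\|_{2\to2}\le\int k_s(z)|e^{\eta\cdot z}-1|\,dz\to0$ as $s\to0$. By
\eqref{kernel} and Young's inequality,
\begin{align*}
  \ip{S(s)u}{u}
  &=\ip{T(s)u}{u}+\iint p_s(x,y)\bigl(\cosh(\eta\cdot(x-y))-1\bigr)u(x)u(y)\,dy\,dx\\
  &\le\bigl(e^{-sE_0}+e^{s|\eta|^2}-1\bigr)\|u\|_2^2 .
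\end{align*}
Differentiating at $s=0$, we see that the generator $G$ of $S$ satisfies
$\ip{Gu}{u}\le(|\eta|^2-E_0)\|u\|_2^2$ on $D(G)$. Gronwall's inequality for
$\|S(s)u\|_2^2$ now gives $\|S(s)\|_{2\to2}\le e^{s(|\eta|^2-E_0)}$.

(ii) By \eqref{shift}, both $\|S(s)\|_{1\to2}$ and $\|S(s)\|_{2\to\infty}$ are at
most $e^{s|\eta|^2}\|k_s\|_2=e^{s|\eta|^2}(8\pi s)^{-d/4}$. Let
$s:=\frac{d}{4E_0}\le\frac t2$. From $S(t)=S(s)S(t-2s)S(s)$ we obtain, almost
everywhere,
\[
  e^{\eta\cdot(x-y)}p_t(x,y)\le(8\pi s)^{-d/2}e^{t|\eta|^2-(t-2s)E_0}
  =\Bigl(\frac{eE_0}{2\pi d}\Bigr)^{d/2}e^{t|\eta|^2-tE_0}.
\]
Outside one null set this holds for all $\eta\in\mathbb{Q}^d$. Set $p_t:=0$ on
that set, and let $\eta\to\frac{x-y}{2t}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_proof}

It suffices to treat a real eigenfunction $\varphi$, with the constant $4$. The
complex case then follows from
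$\|\varphi\|_1^2\le2\|\operatorname{Re}\varphi\|_1^2+2\|\operatorname{Im}\varphi\|_1^2$.
Put
\[
  \delta:=t-\lambda,\qquad a:=\frac{\delta}{2d},\qquad
  \psi(x):=(a/\pi)^{d/4}e^{-a|x|^2/2}.
\]
Since $\nabla\psi=-ax\psi$ and $\Delta(\psi^2)=(4a^2|x|^2-2ad)\psi^2$, we have
\begin{equation}\label{gauss}
  \Delta(\psi^2)=4|\nabla\psi|^2-\delta\psi^2 .
\end{equation}
Moreover, $\|\psi\|_2=1$ and $\|\psi\|_1^2=(4\pi/a)^{d/2}=(8\pi d/\delta)^{d/2}$.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) With $u_1,\dots,u_n$ from Lemma~\ref{poincare}, define non-negative
integrable functions on $\R^d$ by
\[
  m:=\psi^2*\varphi^2,\qquad q:=|\nabla\psi|^2*\varphi^2,\qquad
  g:=\sum_{k=1}^n\bigl(\psi*(\varphi u_k)\bigr)^2 .
\]
For $\xi=\psi(x-\cdot)$, their values at $x$ are $\|\xi\varphi\|_2^2$,
$\|\varphi\nabla\xi\|_2^2$ and $\sum_k\ip{\xi\varphi}{u_k}^2$. Hence Bessel's
inequality and Lemma~\ref{poincare} give
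\begin{equation}\label{local}
  g\le m\le q/\delta+g .
\end{equation}
By \eqref{gauss}, and by the Cauchy--Schwarz inequality applied to
$\nabla m=2(\psi\nabla\psi)*\varphi^2$,
\begin{equation}\label{deriv}
  \Delta m=4q-\delta m,\qquad|\nabla m|^2\le4mq .
\end{equation}

(ii) Let $\eps>0$ and $w:=(m+\eps)^{-1/2}$. The function $m$ is the convolution
of a Gaussian with an $L_1$-function, so $m$ and all its derivatives are bounded
and integrable. In particular $w\in\Cb$, and we may integrate by parts. By
\eqref{deriv} and $w^2m\le1$,
\[
  4\int wq-\delta\int wm=\int w\Delta m=\frac12\int w^3|\nabla m|^2\le2\int wq .
\]
All these integrals are finite, so $\int wq\le\frac\delta2\int wm$. Now multiply
\eqref{local} by $w$ and integrate. The term containing $q$ is absorbed by the
left-hand side, and $g\le m$ implies $wg\le\sqrt g$. Thus
$\int wm\le2\int wg\le2\int\sqrt g$. As $\eps\to0$, monotone convergence yields
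\begin{equation}\label{key}
  \int\sqrt m\le2\int\sqrt g .
\end{equation}

(iii) Let $\rho:=\sum_{k=1}^nu_k^2$, so that $\int\rho=n$. By the
Cauchy--Schwarz inequality,
\[
  \psi^2*|\varphi|\le\sqrt m,\qquad g\le(\psi*\varphi^2)(\psi*\rho).
\]
Together with \eqref{key} and one more application of the same inequality, this
gives
\[
  \|\varphi\|_1=\int\psi^2*|\varphi|\le2\int\sqrt g
  \le2\Bigl(\int\psi*\varphi^2\Bigr)^{1/2}\Bigl(\int\psi*\rho\Bigr)^{1/2}
  =2\|\psi\|_1\sqrt n\,\|\varphi\|_2 .
\]
Since $\|\psi\|_1^2=(8\pi d/\delta)^{d/2}$ and $n\le N_t(H)$, squaring completes
the proof.
\end{proof}

\end{document}
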